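\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\usepackage{hyperref}

\title{Topological polylogarithms and the lattice of integral Eisenstein classes for $\mathrm{SL}_n(\mathbf Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\TSym}{TSym}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\res}{res}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\sLog}{\mathscr{L}og}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sP}{\mathscr{P}}
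\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Zloc}{\mathbf{Z}_{(p)}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
We determine which rational linear combinations of the Eisenstein classes of the
topological polylogarithm become integral on a congruence subgroup of $\SL_n(\ZZ)$.
In every rank $n\ge 2$ and every weight $k\ge 1$ they are exactly the $\ZZ$-linear
combinations of the classes $d^k\Eis^k(t)$, where $t$ is a torsion point of order $d$.
No smoothing is needed and no prime is inverted. In weight zero the same holds up to
a factor $2$. Away from some small primes we also find the congruences which
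characterize integrality on a given principal congruence subgroup. This extends the
theorems of Kubert and Lang on modular units to all ranks and weights.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The values at non-positive integers of the partial zeta functions of totally real fields
of degree $n$ are periods of a single family of cohomology classes. These are the
Eisenstein classes of Nori \cite{Nori} and Sczech \cite{Sczech},
\[
\Eis^k(t)\in H^{n-1}(\Gamma,\TSym^k\QQ^n),
\]
attached to a weight $k\ge0$, a torsion point $t$ of $T=\RR^n/\ZZ^n$ and a congruence
subgroup $\Gamma\subset\SL_n(\ZZ)$ fixing $t$. Beilinson, Kings and Levin \cite{BKL}
derived them from the topological polylogarithm and obtained an integrality theorem.
Let $d_t$ be the order of $t$, and let $\alpha$ be a $\Gamma$-invariant divisor of degree
zero on the $c$-torsion points, where $ct\ne0$. Their construction shows that the
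smoothed class $d_t^k\sum_s\alpha(s)\Eis^k(t-s)$ is integral away from $c$. It leaves open
which other combinations are integral, and whether the integral ones can be divided
further.

We study these questions for all $n\ge2$, all weights and all levels. Put
\[
E^k(t):=d_t^k\,\Eis^k(t),\qquad m:=n+k,\qquad w_m:=m\prod_p p^{\lfloor m/(p-1)\rfloor}.
\]
Our first result removes the smoothing. For $t\neq0$ the class $E^k(t)$ itself is integral
on $\Gamma(d_tM)$ as soon as $w_md_t$ divides $M^{n-1}$ (Theorem \ref{thm:level}).

The main result is the converse (Theorem \ref{thm:main} and Corollary \ref{cor:main}).
\emph{For $k\ge1$, a rational linear combination of Eisenstein classes is integral on some
congruence subgroup if and only if it is a $\ZZ$-linear combination of the $E^k(t)$.} For
$k=0$ this holds up to a factor $2$. The condition is tested by explicit finite sums.
For example, if $d_t\ge3$, the periods of $E^k(t)$ generate exactly $\ZZ$ on every
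sufficiently small congruence subgroup. Recall that for $n\ge3$ all subgroups of finite
index are congruence subgroups.

Finally we keep the level $N\ge 2$ fixed (Theorem \ref{thm:finite}). At a prime $p>m+1$
dividing $N$, a $p$-integral combination $\sum a_tE^k(t)$ of classes of $N$-torsion
points is $p$-integral on $\Gamma(N)$ if and only if
\[
N^{n-1}\sum_t a_t\,d_t^k\,Q(t)\in\Zloc
\]
for all integral forms $Q$ of degree $m$. At odd primes not dividing $N$ there is a single
condition, given by a Bernoulli number. In particular, the level in our first result is
optimal at all primes $p>m+1$.

The proofs rest on two observations. Modulo integral classes, $\Eis^k(t)$ is a polynomial
function of $t$, because the polylogarithm loses its residues when it is reduced modulo a
lattice. The distribution relation sums this polynomial over a large finite group, and
this gives integrality. For the converse one has to show that a class stays indivisible
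on arbitrarily small groups. A fixed cycle is of no use here, as its period gets
multiplied by the degree of a covering. Instead we adjoin one transvection to the small
group. The Wang sequence and an explicit Green's current at the boundary then lower the
rank by one and raise the weight by one. The measure valued classes of \cite{BKL} bring the
weight back to zero, and we can use induction on the rank.

Integral smoothed cocycles were also constructed by Charollois and Dasgupta \cite{CD}
and by Bergeron, Charollois and Garc\'ia \cite{BCG}. Refinements are due to Galanakis and
Spie\ss\ \cite{GS} and to Roset and Xu \cite{RX}. These works bound denominators from
above. The exact results that we know from the literature concern rank two. For $n=2$ and
$k=0$ the Eisenstein classes are the logarithmic derivatives of Siegel units. Our three
results then correspond to the level of these units, to the theorem of Kubert and Lang
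that they generate the modular units up to $2$-torsion, and to the quadratic relations
\cite{KL,Kubert-quadratic}. The first step of our induction is their argument with bounded
denominators. In higher weight, the denominator of the Eisenstein class of $\SL_2(\ZZ)$ was
found by Harder. We refer to Bekki and Sakamoto \cite{BS} for a proof and for references
to further cases for $\GL_2$.

Two points are left open. In weight zero the factor $2$ is really needed for $n=2$
\cite{Kubert-root}, and we do not decide whether it is needed for $n\ge3$. On a fixed group
we treat only $\Gamma(N)$, and there we exclude $p=2$ and the primes $p\le m+1$ dividing $N$.

\section{Eisenstein classes without smoothing}

\subsection{The topological polylogarithm}
Let $n\ge2$, $L=\ZZ^n$, $V=\QQ^n$ and $T=V_\RR/L$, with basis $e_i$ and coordinates $x_i$. A
subscript $\ell$ on $L$ or $V$ denotes the $\ell$-adic completion. The group $\Sym^kL^*$ of
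integral forms of degree $k$ is dual to the lattice $\TSym^kL\subset\Sym^kV$, where
$v^{[k]}:=v^k/k!$ takes the value $P(v)$ on a form $P$. The letter $\Gamma$ denotes a congruence
subgroup of $\SL_n(\ZZ)$. We fix a prime $p$ and put
\[
A:=\QQ/\Zloc=\QQ_p/\ZZ_p .
\]

\begin{definition}
A class in $H^{n-1}(\Gamma,\Sym^kV)$ is \emph{$p$-integral on $\Gamma$} if its image in
$H^{n-1}(\Gamma,\TSym^kL\otimes A)$ vanishes, and \emph{integral on $\Gamma$} if this holds for
all $p$. Its \emph{periods} are its values on $H_{n-1}(\Gamma,\Sym^kL^*)$.
\end{definition}

A class is integral if and only if it comes from $H^{n-1}(\Gamma,\TSym^kL)$, or equivalently if
its periods are integers. We identify a rational class with its restrictions to subgroups of
finite index. As $\Gamma$ is of type $FP_\infty$, its cohomology commutes with direct limits of
coefficients, and every class is $p$-integral for almost all $p$.

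We use the following facts from \cite[\S1, \S2 and \S3.4]{BKL}.
\begin{enumerate}
\item[(P1)] For a ring $\Lambda$, let $\sLog$ be the local system on $T$ given by the completion of
$\Lambda[L]$ at the augmentation ideal. Then $H^i(T,\sLog)=0$ for $i\ne n$, and
$H^n(T,\sLog)=\Lambda$ is generated by the class of a point. Let $D$ be a finite $\Gamma$-stable set of
torsion points whose orders are invertible in $\Lambda$, and let $\alpha:D\to\Lambda$ be invariant with
sum zero. There is a unique class $\pol_\alpha\in H^{n-1}(T\setminus D,\Gamma;\sLog)$ with residue
$\alpha$. It is compatible with change of $\Lambda$ and with traces along isogenies.
\item[(P2)] If $\Lambda\supset\QQ$, then $\sLog$ is given by $\prod_k\Sym^kV_\Lambda$, on which $v\in L$ acts
by $\exp(v)$. This action extends to $V\rtimes\Gamma$, which trivializes the stalks at torsion
points. If $\Lambda=\ZZ_p$, the stalk at a torsion point $t$ is the module of measures on $t+L_p$.
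Extension of scalars to $\QQ_p$ sends a measure $\mu$ to $\int\exp(v)\,d\mu(v)$.
\item[(P3)] Let $\sP$ be the space of Euclidean metrics on $V_\RR$. For $\Lambda=\CC$ the connection of
$\sLog$ is $d-\kappa$, where $\kappa=\sum dx_i\otimes e_i$. There is an explicit invariant
$(n-1)$-current $\sG=\sum_k\sG^k$ on $\sP\times T$, smooth outside the zero section, with
\[
(d-\kappa)\sG=\delta_0-\vol .
\]
Here $\delta_0$ is integration over the zero section and $\vol=dx_1\wedge\dots\wedge dx_n$. The
class $\pol_\alpha$ is represented by $\sum_s\alpha(s)\tau_{-s}^*\sG$, where $\tau$ denotes translation.
For a torsion point $t\ne0$, the form $t^*\sG^k$ represents the rational class $\Eis^k(t)$.
\end{enumerate}
Thus the component of weight $k$ of $t^*\pol_\alpha$ is $\sum_s\alpha(s)\Eis^k(t-s)$. The $k$-th moment
of a measure on $t+L_p$ lies in $d_t^{-k}\TSym^kL_p$, so one has the following.

\begin{theorem}[Beilinson--Kings--Levin]\label{thm:BKL}
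Suppose that $\alpha$ has values in $\ZZ$, that the points of $D$ have order prime to $p$, and that
$\Gamma$ fixes $\alpha$ and the torsion point $t\notin D$. Then $d_t^k\sum_s\alpha(s)\Eis^k(t-s)$ is
$p$-integral on $\Gamma$.
\end{theorem}

\subsection{The Eisenstein distribution}
For an abelian group $B$ let $\cS(V,B)$ be the group of functions $V\to B$ which are supported on a
lattice and periodic under a lattice. Put $[\nu]\phi(x):=\phi(x/\nu)$ for $\nu\in\QQ^\times$.

The current $\sG$ is defined for every oriented lattice in $V$. It is functorial for isomorphisms and
does not change when the metrics are rescaled. Its Fourier coefficients depend on the lattice only
through the factor $\vol$ (see \cite[\S2.3]{BKL}). Hence
$\sG_{L_2}=\sum_{u\in L_2/L_1}\tau_u^*\sG_{L_1}$ for $L_1\subset L_2$. For $\phi\in\cS(V,\QQ)$ with
$\phi(0)=0$ we can therefore put
\[
\Eis^k(\phi):=\sum_{0\neq t\in V/L_1}\phi(t)\,\Eis^k_{L_1}(t),
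\]
where $L_1$ is any lattice of periods of $\phi$. This map is $\SL_n(\QQ)$-equivariant, and
\begin{equation}\label{eq:scaling}
\Eis^k([\nu]\phi)=\nu^k\Eis^k(\phi)\quad(\nu>0),\qquad \Eis^k([-1]\phi)=(-1)^{n+k}\Eis^k(\phi).
\end{equation}

\begin{lemma}
The map $\Eis^k$ extends linearly to $\cS(V,\QQ)$ so that \eqref{eq:scaling} holds. For $k\ge1$ the
extension is unique. For $k=0$ there is a unique one with $\Eis^0(1_L)=0$.
\end{lemma}

\begin{proof}
We need a class $\Eis^k(0):=\Eis^k(1_L)$ with $(1-c^k)\Eis^k(0)=\Eis^k(1_L-1_{cL})$ for all integers
$c>1$. For $k\ge1$ this equation defines the class. The result does not depend on $c$, as one sees by
evaluating $\Eis^k$ on $(1-[c])(1-[c'])1_L$.

For $k=0$ we must show that the sum of the $\Eis^0(u)$ over $u\in T[c]\setminus\{0\}$ vanishes (compare
\cite[\S3]{RX}). Take $\Gamma$ torsion free and acting trivially on $T[c]$. Let $U$ be a small disc
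bundle around the zero section of $\Gamma\backslash(\sP\times T)$. Let $\beta$ be the contraction of
$\vol/n$ with the radial vector field, so that $d\beta=\vol$. Then $\omega=\sG^0+\beta$ is closed on
$cU\setminus0$, and on $U\setminus0$ we have
\[
c^*\omega-\omega=\sum_{u\in T[c]\setminus\{0\}}(\tau_u^*\sG^0+\beta).
\]
The left side is exact, as multiplication by $c$ is homotopic to the inclusion. The right side is a
closed form on $U$ with class $\sum\Eis^0(u)$. By the Thom isomorphism,
$H^{n-1}(U)\to H^{n-1}(U\setminus0)$ is injective.
\end{proof}

We use these extensions from now on. For all torsion points $t$ we then have
\begin{equation}\label{eq:distribution}
\Eis^k(t)=c^k\sum_{cs=t}\Eis^k(s).
\end{equation}
Let $\alpha_c$ be the divisor $c^n(0)-T[c]$. For $ct\neq0$ it follows that the component of weight $k$ of
$t^*\pol_{\alpha_c}$ is
\begin{equation}\label{eq:smoothing}
c^n\Eis^k(t)-c^{-k}\Eis^k(ct).
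\end{equation}

\subsection{Integrality of the Eisenstein classes}
Recall that $m=n+k$. Fix $N$, and for $t\in T[N]$ let
\[
\eta(t)\in H^{n-1}(\Gamma(N),\TSym^kL\otimes A)
\]
be the image of $N^k\Eis^k(t)$. A function on a coset of an abelian group is \emph{polynomial of
degree $\le m$} if all its $(m+1)$-fold differences vanish.

\begin{proposition}\label{prop:polynomial}
\begin{enumerate}
\item For $t\ne0$ the class $\eta(t)$ depends only on the $p$-primary part of $t$, and
$\eta(ct)=c^m\eta(t)$ for all $c\ge1$ prime to $pN$.
\item Let $C$ be a coset of a subgroup of $T[N]$, with $0\notin C$. Then $\eta$ is polynomial of degree
$\le m$ on $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) apply Theorem \ref{thm:BKL} to $(0)-(s)$, with $s\in T[N]$ of order prime to $p$, and to $\alpha_c$.

For (2) let $\Gamma=\Gamma(N)$ and consider
\[
W:=\bigoplus_{j=0}^k\Sym^jV\big/N^{-j}\TSym^jL\otimes\Zloc .
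\]
This is a quotient of $\prod_j\Sym^jV$ as a module for $N^{-1}L\rtimes\Gamma$. Let $s\ne0$ be a
difference of two elements of $C$ and let $\alpha=(-s)-(0)$. The residues of the rational class
$\pol_\alpha$ have the form $\pm\exp(v)$ with $v\in N^{-1}L$, so they vanish in $W$. The image of
$\pol_\alpha$ with coefficients in $W$ therefore extends over $T$, to a class
\[
z\in H^{n-1}(L\rtimes\Gamma,W).
\]
The group $N^{-1}L$ normalizes $L\rtimes\Gamma$ and acts on this cohomology group. For $t\in C$, the
class $t^*z$ is obtained by conjugating $z$ with a lift of $t$ and restricting to $\Gamma$. Its
component of weight $k$ is $\eta(t+s)-\eta(t)$.

It remains to see that any product of $m$ operators $v-1$, with $v\in N^{-1}L$, kills
$H^{n-1}(L\rtimes\Gamma,W)$. Filter the cochain complex by the sum of the Hochschild--Serre degree $a$ and
the weight $j$. The first page of the resulting spectral sequence is the direct sum of the groups
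$C^a(\Gamma,H^\bullet(L,\mathrm{gr}^jW))$. The action of $N^{-1}L$ on it is trivial, because it is trivial on
$L$, on the quotient $\Gamma$ and on $\mathrm{gr}^jW$. In total degree $n-1$ one has $0\le a+j\le m-1$, so the
filtration has $m$ steps.
\end{proof}

\begin{theorem}\label{thm:level}
Let $t$ have order $d>1$ and suppose that $w_md$ divides $M^{n-1}$. Then $E^k(t)=d^k\Eis^k(t)$ is
integral on $\Gamma(dM)$.
\end{theorem}

\begin{proof}
We prove $p$-integrality on $\Gamma(N)$, where $N=dp^r$ and $r=v_p(M)$. If $r=0$, then $p\nmid d$ and
$p>m+1$. Choose a primitive root $c$ modulo $p$ with $c\equiv1\bmod d$. Then the $p$-adic unit $c^m-1$ kills
$\eta(t)$.

Let $r\ge1$. The hypothesis says that
\[
(n-1)r\ge v_p(md)+\lfloor m/(p-1)\rfloor ,
\]
so $r\ge2$ if $p=2$. For $c=1+N$ we thus have $v_p(c^m-1)=v_p(mN)$, and $mN$ kills $\eta(s)$ for all
$s\ne0$. Choose $s_0$ with $p^rs_0=t$. By Proposition \ref{prop:polynomial} and Newton interpolation,
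\[
\eta(s_0+p^{-r}b)=\sum_{j_1+\dots+j_n\le m}\binom{b_1}{j_1}\cdots\binom{b_n}{j_n}\eta_j\qquad(b\in\ZZ^n),
\]
with classes $\eta_j$ killed by $mN$. By \eqref{eq:distribution} the image of $E^k(t)$ is the sum of these
values over $0\le b_i<p^r$, which is $\sum_j\prod_i\binom{p^r}{j_i+1}\eta_j$. Now
\[
v_p\binom{p^r}{j_i+1}\ge r-v_p(j_i+1)\ge r-\frac{j_i}{p-1}.
\]
Each coefficient therefore has valuation at least $nr-\lfloor m/(p-1)\rfloor\ge v_p(mN)$, and the sum
vanishes.
\end{proof}

The class $E^k(0)$ is also integral on some congruence subgroup. Indeed $E^0(0)=0$. For $k\ge1$, the
class $(1-c^k)E^k(0)$ is a $\ZZ$-linear combination of the $E^k(s)$ with $s\ne0$ by
\eqref{eq:distribution}, and the numbers $1-c^k$ have no common factor.

\subsection{Reduction to weight zero}
The completed cohomology
\[
\wH^i_n:=\varinjlim_N H^i(\Gamma(N),A)
\]
carries an action of $\SL_n(\QQ)$.

\begin{definition}
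For $\phi\in\cS(V,\QQ)$ with $\phi(0)=0$, let $\eps(\phi)\in\wH_n^{n-1}$ be the image of $\Eis^0(\phi)$.
\end{definition}

By Theorem \ref{thm:level} the class $\eps(\phi)$ depends only on $\phi$ modulo $\Zloc$. So $\eps$ is an
equivariant map on the functions $f\in\cS(V,A)$ with $f(0)=0$. Note that $\phi P$ modulo $\Zloc$ is such
a function for every form $P$.

\begin{proposition}\label{prop:weight}
If $\phi(0)=0$, the image of $\Eis^k(\phi)$ in
\[
\varinjlim_N H^{n-1}(\Gamma(N),\TSym^kL\otimes A)=\Hom(\Sym^kL^*,\wH_n^{n-1})
\]
is the map $P\mapsto\eps(\phi P)$.
\end{proposition}

\begin{proof}
By \eqref{eq:scaling} we may assume that $\phi$ is a rational multiple of $1_{t+L}$ with $t\ne0$. Take
$c>1$ with $c\equiv1\bmod pd_t$. The class $\mu=t^*\pol_{\alpha_c}$ has values in the measures on
$t+L_p$, and its $k$-th moment is $(c^n-c^{-k})\Eis^k(t)$. So we have to compute $\int f\,d\mu$ modulo
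$\ZZ_p$, for $f=\phi P/(c^n-c^{-k})$.

Choose $r$ such that $f$ is constant modulo $\Zloc$ on the cosets of $p^rL$. The integral is then
$\sum_xf(x)\mu(x+p^rL_p)$, where $x$ runs through representatives of $(t+L)/p^rL$. By the trace
compatibility for $p^rL\subset L$ and \eqref{eq:smoothing}, the class $\mu(x+p^rL_p)$ is rationally
$\Eis^0(c^n1_{x+p^rL}-1_{cx+p^rL})$. Multiplication by $c$ permutes the cosets, and
$f(x)=c^{-k}f(cx)$. Hence the sum is $\eps((c^n-c^{-k})f)=\eps(\phi P)$.
\end{proof}

\section{Explicit formulas}

\subsection{A Green's current at the boundary}
Write $x=(x',y)$ with $y=x_n$. A prime marks the objects attached to $L'=\ZZ^{n-1}$. We write $B_j(x)$ for
the periodic Bernoulli polynomials. In rank one the current of (P3) is
$-\sum_kB_{k+1}(x_1)e_1^{[k]}/(k+1)$.

Let $\PP\subset\SL_n(\ZZ)$ be the stabilizer of $e_n$ and $\PP(N):=\PP\cap\Gamma(N)$. Its elements are the
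products $u_\lambda\gamma'$ with $\lambda\in L'^*$ and $\gamma'\in\SL_{n-1}(\ZZ)$, where
$u_\lambda(x',y)=(x',y+\lambda(x'))$. Let $\iota\in H^1(\PP,L'^*)$ be the class of the cocycle
$u_\lambda\gamma'\mapsto\lambda$. A linear form $\lambda$ acts on $\Sym V'$ as a derivation
$\partial_\lambda$, which is dual to multiplication by $\lambda$. We use this action to form cup products
with $\iota$.

\begin{proposition}\label{prop:boundary}
Let $t\in T[N]$ with $t'\ne0$. The image of $\Eis^k(t)$ in $H^{n-1}(\PP(N),\Sym^kV')$ is
$\pm\,\iota\cup\Eis^{k+1}(t')$, with a sign that depends only on $n$.
\end{proposition}

\begin{proof}
We may assume $N\ge3$. Let $u_\lambda$ act on $V'^*_\RR$ by translation, and let $a_1,\dots,a_{n-1}$ be the
coordinates on this space. Then $X=\PP(N)\backslash(\sP'\times V'^*_\RR)$ is a classifying space for
$\PP(N)$. Let $T_X\to X$ be the associated torus bundle. The form $\theta=dy-\sum a_idx_i$ is invariant, so
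we can define a current on $T_X$ by
\[
G:=-\theta\wedge\sG'+\sum_{i<n}da_i\wedge\partial_{x_i}\sG'-B_1(y)\,\delta_0'.
\]
Put $\nabla=d-\kappa'$. Differentiating $\nabla\sG'=\delta'_0-\vol'$ gives
$\nabla\partial_{x_i}\sG'=dx_i\wedge\sG'$. Also $dx_i\wedge\delta_0'=0$ for $i<n$. The images under $\nabla$ of the
three terms of $G$ are therefore
\[
\sum da_i\wedge dx_i\wedge\sG'+dy\wedge(\delta'_0-\vol'),\qquad
-\sum da_i\wedge dx_i\wedge\sG',\qquad
(\delta_{y=0}-dy)\wedge\delta'_0 .
\]
Hence $\nabla G=\pm(\delta_0-\vol)$.

Take $c>1$ with $c\equiv1\bmod N$. The image of $\pol_{\alpha_c}$ with coefficients in $\sLog'$ has the same
residue as $\pm\sum_s\alpha_c(s)\tau_{-s}^*G$. So the difference comes from $H^{n-1}(T_X,\sLog')$. By (P1), the
cohomology of $\sLog'$ on a fibre $T'\times\RR/\ZZ$ vanishes below degree $n-1$, and in degree $n-1$ it is
spanned by $\delta'_0$. The difference is thus a multiple of the class of $\delta'_0$, which vanishes along $t$.

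For $s\in T[c]$ we have $t'-s'\ne0$, and $\theta$ restricts to zero on the section $t-s$. Only the middle
term of $G$ contributes, and $\sum da_i\otimes x_i$ represents $\pm\iota$. By \eqref{eq:distribution} in ranks
$n$ and $n-1$ we obtain the asserted formula multiplied by $c^n-c^{-k}$.
\end{proof}

\begin{corollary}\label{cor:residue}
For every primitive $\lambda\in L^*$ there is a class in $H_{n-1}(\Gamma(N),\Sym^kL^*)$ on which $\Eis^k(t)$ has
the period $N^{n-1}B_m(\lambda(t))/m$, for all $t\in T[N]$ with $\lambda(t)\ne0$ in $\QQ/\ZZ$.
\end{corollary}

\begin{proof}
We may assume $\lambda=x_1$. The maps $x\mapsto x+Nx_1b$, with $b\in L$ and $b_1=0$, form a group $\ZZ^{n-1}$
which fixes $x_1^k$. Take its suitably oriented fundamental class with coefficient $x_1^k$, and apply
Proposition \ref{prop:boundary} $n-1$ times.
\end{proof}

\subsection{Lowering the rank}
The first assertion of the next lemma is taken from Calegari and Emerton \cite[\S5]{CE}. The use of two
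opposite unipotent radicals is familiar from the proof of excision in $K$-theory \cite{SW}.

\begin{lemma}\label{lemma:invariant}
Inflation is an isomorphism $\wH^i_{n-1}\cong\varinjlim_N H^i(\PP(N),A)$, and the $u_\lambda$ with
$\lambda\in V'^*$ act trivially on this group. The image of $\res:\wH^i_n\to\wH^i_{n-1}$ is fixed by
$\SL_{n-1}(\QQ)$.
\end{lemma}

\begin{proof}
As $A$ is torsion, $\varinjlim_N H^j(NL'^*,A)=0$ for $j>0$. The Hochschild--Serre spectral sequence gives the
isomorphism. Conjugation by $u_\lambda$ commutes with the projection to $\SL_{n-1}$, so it acts trivially. In
particular $\res\circ u_\lambda=\res$. The same argument applies to the transposes of the $u_\lambda$. Together
these elements generate $\SL_n(\QQ)$, so $\res\circ g=\res$ for all $g\in\SL_n(\QQ)$. Finally, $\res$ is
$\SL_{n-1}(\QQ)$-equivariant.
\end{proof}

We view elements of $\cS(V,\QQ)$ as functions on the finite adeles and put
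$\phi'(x'):=\int\phi(x',y)\,dy$, where $\widehat\ZZ$ has volume one.

\begin{proposition}\label{prop:wang}
Let $n\ge3$. Suppose that $\phi\in\cS(V,\QQ)$ vanishes on $\QQ e_n$ and is fixed by $u_\lambda$, where
$\lambda\in L'^*$. If $\eps(\phi)=0$, then $\eps(\lambda\phi')\in\wH^{n-2}_{n-1}$ is fixed by $\SL_{n-1}(\QQ)$.
\end{proposition}

\begin{proof}
The class $\Eis^0(\phi)$ is defined on the stabilizer $\Gamma$ of $\phi$. The function $\phi$ is a combination of
functions $1_{M(t+L)}$ with $t'\ne0$, and $(1_{M(t+L)})'=M^{-1}1_{M(t'+L')}$. So Proposition
\ref{prop:boundary} and \eqref{eq:scaling} give
\begin{equation}\label{eq:boundary}
\Eis^0(\phi)|_{\Gamma\cap\PP}=\pm\,\iota\cup\Eis^1(\phi').
\end{equation}
Let $N$ be sufficiently divisible. We let $\ZZ$ act on $\Gamma(N)$ and $\PP(N)$ through conjugation by
$u_\lambda$, so that there is a homomorphism $\ZZ\ltimes\Gamma(N)\to\Gamma$. Let $z$ be the pull-back of
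$\Eis^0(\phi)$, with coefficients in $A$. By assumption $z$ vanishes on $\Gamma(N)$. In the Wang sequence
\[
H^{n-2}(\Gamma(N),A)\xrightarrow{u_\lambda-1}H^{n-2}(\Gamma(N),A)\xrightarrow{\partial}
H^{n-1}(\ZZ\ltimes\Gamma(N),A)\to H^{n-1}(\Gamma(N),A)
\]
we therefore have $z=\partial\beta$ for some $\beta$.

The reduction of $\Eis^1(\phi')$ comes from a class with coefficients in $p^{-r}L'/L'$ for some $r$, and we may
assume $p^r\mid N$. On $\ZZ\ltimes\PP(N)$ the cocycle $\iota$ is congruent modulo $N$ to $\lambda\chi$, where
$\chi$ is the projection to $\ZZ$. By \eqref{eq:boundary} and Proposition \ref{prop:weight}, the restriction of
$z$ to $\ZZ\ltimes\PP(N)$ becomes in the limit
\[
\pm\,\chi\cup\eps(\lambda\phi')=\pm\,\partial\,\eps(\lambda\phi').
\]
By Lemma \ref{lemma:invariant}, the map $u_\lambda-1$ is zero in the limit of the Wang sequences for $\PP(N)$, so
$\partial$ is injective there. Hence $\eps(\lambda\phi')=\pm\res\beta$, which is invariant by the same lemma.
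\end{proof}

\subsection{The universal distribution}
We need a test for the vanishing of an element of Kubert's universal distribution \cite{Kubert-universal}, with
arbitrary coefficients. The Koszul resolution in the proof below is essentially that of Anderson \cite{Anderson}.

Let $S$ be a finite set of primes, $Q_S\subset\QQ^\times$ the group that they generate, and
$V_S=\prod_{\ell\in S}V_\ell$. Let $B$ be a $Q_S$-module with finite orbits. On the group $\cS(V_S,B)$ of locally
constant functions with compact support we let $\nu\in Q_S$ act by $[\nu]f(x)=\nu\cdot f(x/\nu)$, where the dot is
the action on $B$.

\begin{definition}
Let $v,w\in\prod_{\ell\in S}(V_\ell\setminus\{0\})$. For $J\subset S$, let $v_J$ have the components $w_\ell$ for
$\ell\in J$ and $v_\ell$ for $\ell\notin J$. We put
\[
D_{v,w}f:=\sum_{\nu\in Q_S}\ \sum_{J\subset S}(-1)^{|J|}([\nu]f)(v_J)\in B,
\]
and we write $f_1\sim f_2$ if $D_{v,w}f_1=D_{v,w}f_2$ for all $v,w$.
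\end{definition}

The inner sum vanishes if $v_\ell/\nu$ and $w_\ell/\nu$ are both very small or both very large for some $\ell$. So
only finitely many $\nu$ contribute. As a function of a single pair $(v_\ell,w_\ell)$, the sum is additive:
\begin{equation}\label{eq:additive}
D(v_\ell,w_\ell)+D(w_\ell,z_\ell)=D(v_\ell,z_\ell).
\end{equation}

\begin{lemma}\label{lemma:universal}
Let $K=\prod_{\ell\in S}K_\ell$ with $K_\ell\subset\GL_n(\ZZ_\ell)$ open, and let $f\in\cS(V_S,B)^K$.
\begin{enumerate}
\item One has $f\sim0$ if and only if $f=\sum_{\ell\in S}(1-[\ell])f_\ell$ with $f_\ell\in\cS(V_S,B)^K$.
\item Let $\sigma$ be an involution of $B$ commuting with $Q_S$, such that $B=B_0\oplus\sigma B_0$ for a subgroup
$B_0$. Put $(\sigma f)(x)=\sigma(f(-x))$. If $(1+\sigma)f\sim0$, then $f\sim(1-\sigma)f_1$ for some
$f_1\in\cS(V_S,B)^K$.
\item Let $\ell\in S$. If $gf\sim f$ for all $g\in\SL_n(\QQ_\ell)$, then $f\sim0$.
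\end{enumerate}
\end{lemma}

\begin{proof}
Put $\cS_\ell=\cS(V_\ell,\ZZ)^{K_\ell}$, so that $\cS(V_S,B)^K=\bigotimes\cS_\ell\otimes B$. Let $\cS_\ell^+$ be the group
of $K_\ell$-invariant functions $V_\ell\setminus\{0\}\to\ZZ$ with bounded support. The quotient
$\cO_\ell=\cS_\ell^+/\cS_\ell$ is the torsion free group of germs at $0$ modulo constants.

Let $Y$ be a $Q_S$-module on which $\ell$ has finite orbits. Then $1-[\ell]$ is bijective on $\cS_\ell^+\otimes Y$.
Indeed, on the part of $Y$ fixed by $\ell^j$ it divides $(1-[\ell]^j)\otimes1$, which is inverted by a geometric
series. So $\cS^+_\ell\otimes Y$ has no $Q_S$-homology. Replacing one $\cS_\ell$ after the other by $\cO_\ell$, we get
from the connecting homomorphisms
\[
H_i\big(Q_S,\cS(V_S,B)^K\big)\cong H_{i+|S|}\big(Q_S,\textstyle\bigotimes\cO_\ell\otimes B\big).
\]
As $Q_S\cong\ZZ^S$, this group is zero for $i>0$, and for $i=0$ it is the group of invariants in
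$\bigotimes\cO_\ell\otimes B$. In the Koszul complex each connecting map is given by $1-[\ell]$. Up to sign, the class of
$f$ thus corresponds to the class of
\[
F=\prod_{\ell\in S}(1-[\ell])^{-1}f=\sum_{\nu\in Q_S\cap\ZZ}[\nu]f\in\textstyle\bigotimes\cS_\ell^+\otimes B .
\]

Suppose that $f\sim0$. Choose a product $U=\prod U_\ell$ of balls around $0$ under which $f$ is periodic, and
$w_\ell\in U_\ell\setminus\{0\}$. The operator $g\mapsto1_{U_\ell}(g-g(w_\ell))$ on $\cS_\ell^+$ induces the identity on
$\cO_\ell$. The tensor product of these operators sends $F$ to the function $v\mapsto1_U(v)D_{v,w}f$, which is zero.
So $f$ vanishes in $H_0$. The converse is clear, and (1) follows.

By the vanishing of the higher homology, the Koszul complex is a finite resolution of $H_0$. In the situation of
(2) its terms are induced $\langle\sigma\rangle$-modules. So $H_0$ has trivial Tate cohomology, which gives (2).

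For (3) fix the components of $v,w$ away from $\ell$. The hypothesis says that
$D(gv_\ell,gw_\ell)=D(v_\ell,w_\ell)$. By \eqref{eq:additive} the map $g\mapsto D(gv_\ell,v_\ell)$ is then a homomorphism.
It vanishes because $\SL_n(\QQ_\ell)$ is perfect, and this group is transitive on $V_\ell\setminus\{0\}$.
\end{proof}

\section{Applications to the denominators of Eisenstein classes}

\subsection{The kernel of the Eisenstein distribution}
From now on $p\in S$, and we put $S'=S\setminus\{p\}$ and $\QQ_S=\prod_{\ell\in S}\QQ_\ell$. We view a function on $V_S$
as a function on $V$ which vanishes outside $\ZZ[1/S]^n$. The group $Q_S$ acts trivially on $A$. Put
$f^\sharp:=f+(-1)^n[-1]f$.

\begin{theorem}\label{thm:kernel}
Let $f\in\cS(V_S,A)$ with $f(0)=0$. If $\eps(f)=0$, then $f^\sharp\sim0$.
\end{theorem}

\begin{proof}
By strong approximation the kernel of $\eps$ is stable under $\SL_n(\QQ_S)$.

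Let $B$ be the group of locally constant functions $\ZZ_p^\times\to A$, with $(\nu\cdot b)(a)=b(a/\nu)$ for
$\nu\in Q_{S'}$ and $(\sigma b)(a)=(-1)^nb(-a)$. We write $h\in\cS(V_{S'},B)$ as a function $h(a,x)$ on
$\ZZ_p^\times\times V_{S'}$ and put $h^\sharp=(1+\sigma)h$. Define $f_h$ on $V_p\times V_{S'}$ by
\[
f_h(z,x):=h(z_1,x)\quad\text{if }z\in\ZZ_p^\times\times\ZZ_p^{n-1},
\]
and $f_h(z,x):=0$ otherwise. Taking $v_p=ae_1$ and $w_p=e_2$, we see that $f_h^\sharp\sim0$ implies $h^\sharp\sim0$.

\emph{Step 1.} We show that in a given rank it suffices to prove
\begin{equation}\label{eq:special}
\eps(f_h)=0\quad\Longrightarrow\quad h^\sharp\sim0 .
\end{equation}
This is a standard argument for principal series modulo $p$. Suppose that $\eps(f)=0$ and $f^\sharp\not\sim0$.
Transvections generate $\SL_n(\QQ_p)$, so by Lemma \ref{lemma:universal}(3) there is a transvection $u$ with
$(u-1)f^\sharp\not\sim0$. Replace $f$ by $(u-1)f$, which vanishes when $z$ lies in the hyperplane fixed by $u$. After
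applying an element of $\SL_n(\QQ_p)$ we may assume that this hyperplane is $z_1=0$, and then that $z_i/z_1\in\ZZ_p$ on
the compact support of $f$. Applying powers of $[p]$ to the parts of $f$ on which $|z_1|$ is constant, we arrange
that $z_1\in\ZZ_p^\times$ on the support.

Let $Y$ be the quotient of $\cS(V_{S'},B)$ by $\sim$ and by the image of $1-\sigma$. Writing $z=a\cdot(1,b)$, we view $f$
as a locally constant function of $b\in\ZZ_p^{n-1}$ with values in $Y$. This function is not zero, and it determines
$\eps(f)$ by \eqref{eq:scaling}. Translations in $b$ come from $\SL_n(\ZZ_p)$. The translates of our function generate
a finite $p$-group, in which the pro-$p$ group $\ZZ_p^{n-1}$ fixes a non-zero element. That element is a constant
function. So there is an $h$, non-zero in $Y$, with $\eps(f_h)=0$. By Lemma \ref{lemma:universal}(2) we have
$h^\sharp\not\sim0$, contrary to \eqref{eq:special}.

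\emph{Step 2.} We prove \eqref{eq:special} for $n=2$, by the method of \cite[Chapter 4]{KL}. For $t_1\notin\ZZ$ the Siegel
unit $g_t$ is, up to a constant and a power of $q=e^{2\pi i\tau}$,
\[
\prod_{0<x\in t_1+\ZZ}(1-q^xe^{2\pi it_2})\prod_{0<x\in -t_1+\ZZ}(1-q^xe^{-2\pi it_2}).
\]
The class $\Eis^0(t)$ is that of $\pm\frac1{2\pi i}d\log g_t$. Indeed, with constant coefficients $\pol_{\alpha_c}$ is the only
class with residue $\alpha_c$ which is fixed by the traces for multiplication by the integers $a$ prime to $c$, since
these traces have the eigenvalues $a$ and $a^2$ on $H^1$ of the torus bundle. The logarithmic derivative of the
function ${}_c\theta$ of \cite[\S1]{Kato} has the same properties, and $t^*{}_c\theta=g_t^{c^2}/g_{ct}$.

Lift $h$ to a function with values in $\QQ$ and put $\phi=f_h$. After multiplying by an integer prime to $p$, we may
assume that $\Eis^0(\phi)$ is integral on a congruence subgroup. It is the class of
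$\pm\frac1{2\pi i}d\log(q^\rho u)$, where $\rho\in\QQ$ and $u$ is a power series in a root of $q$, with constant term $1$ and
coefficients in a cyclotomic field. Some power of $u$ has integral coefficients. As the periods are integers,
$q^\rho u$ is a modular function for a congruence subgroup, with poles only at the cusps. Such a function has bounded
denominators (multiply by a power of $\Delta$ and use \cite[Theorem 3.52]{Shimura}). By Gauss's lemma $u$ has integral
coefficients.

Let $\psi$ be the character of the finite adeles given by $e^{2\pi ix}$ on $\QQ/\ZZ$. The product expansion gives
\[
q\frac{d}{dq}\log u=-\sum_{\xi\in\QQ_{>0}}q^\xi\sum_{\nu\in\QQ_{>0}}\int\phi^\sharp(\nu,\nu y)\,\psi(\xi y)\,dy .
\]
Because of the shape of $\phi$ at $p$, only exponents $\xi\in\Zloc$ occur here, and hence in $u$. So the coefficients of this
series are $p$-integral. For $\xi\in Q_{S'}$ the coefficient is $-W(\xi)$, where
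\[
W(\xi):=\sum_{\nu\in Q_{S'}}\int_{\QQ_{S'}}h^\sharp\big(\nu,(\nu,\nu y)\big)\,\psi(\xi y)\,dy .
\]
This is a finite sum for every $\xi\in\QQ_{S'}^\times$. Multiplying $\xi$ by an element of $\prod\ZZ_\ell^\times$ replaces $W(\xi)$
by a Galois conjugate. So $W(\xi)$ is $p$-integral for all $\xi\in\QQ_{S'}^\times$. For $v=(1,y)$ and $w=(1,\tilde y)$, Fourier
inversion gives
\[
(D_{v,w}h^\sharp)(1)=\int_{\QQ_{S'}}W(\xi)\prod_{\ell\in S'}\big(\psi(-\xi_\ell y_\ell)-\psi(-\xi_\ell\tilde y_\ell)\big)\,d\xi .
\]
The product vanishes when some $\xi_\ell$ is small. So only finitely many $\nu$ contribute, and the integrand is locally
constant with compact support. The Haar measure on $\QQ_{S'}$ has values in $\Zloc$. Hence $(D_{v,w}h^\sharp)(1)=0$ in $A$.

We apply this to the translates of $f_h$ by $\SL_2(\QQ_{S'})$ and by the diagonal matrices in $\SL_2(\ZZ_p)$. We get
$D_{v,w}h^\sharp=0$ whenever $v_\ell$ and $w_\ell$ are linearly independent for all $\ell$. By \eqref{eq:additive} this holds for
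all $v,w$.

\emph{Step 3.} Let $n\ge3$ and assume the theorem in rank $n-1$. Suppose that $\eps(f_h)=0$, and lift $h$ to get a rational
function $\phi$ as before. It vanishes on $\QQ e_n$. It is fixed by $u_\lambda$ for $\lambda=Mx_1$, where $M$ is a sufficiently
divisible integer in $Q_{S'}$. Modulo $\Zloc$ we have $\lambda\phi'=Mf_{h'}$, where
\[
h'(a,x'):=a\int_{\QQ_{S'}}h(a,(x',y))\,dy .
\]
By Proposition \ref{prop:wang}, $\eps((g-1)f_{h'})=0$ for all $g\in\SL_{n-1}(\QQ_S)$. The induction hypothesis gives
$(g-1)f_{h'}^\sharp\sim0$, and Lemma \ref{lemma:universal}(3) gives $f_{h'}^\sharp\sim0$. Hence $(h^\sharp)'=(h')^\sharp\sim0$. The
same argument applies to the translates of $h$, so
\begin{equation}\label{eq:radon}
(gh^\sharp)'\sim0\qquad\text{for all }g\in\SL_n(\QQ_{S'}).
\end{equation}

Now tensor $A$ with the ring generated by the values of $\psi$ on $\QQ_{S'}$, and put
\[
\cF h(a,\xi):=a^{-n}\int_{V_{S'}}h(a^{-1},x)\,\psi(\langle x,\xi\rangle)\,dx .
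\]
This transform is bijective and $\cF\circ[\nu]=[\nu^{-1}]\circ\cF$. By Lemma \ref{lemma:universal}(1), both $\cF$ and its inverse
preserve the relation $\sim$. Moreover $\cF h'$ is the restriction of $\cF h$ to the hyperplane $\xi_n=0$. So
\eqref{eq:radon} shows that $D_{v,w}\cF h^\sharp=0$ whenever $v_\ell$ and $w_\ell$ lie in a common hyperplane for each $\ell$. As
$n\ge3$, they always do. Hence $h^\sharp\sim0$.
\end{proof}

\subsection{The lattice of integral Eisenstein classes}
\begin{definition}
Let $\cE_N^k$ be the group generated by the classes $E^k(t)$ with $t\in T[N]$, and let $\cE^k:=\bigcup_N\cE^k_N$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\phi:N^{-1}L/L\to\QQ$ be a function, with $\phi(0)=0$ if $k=0$. Let $S$ be the set of primes dividing $pN$. Consider the
conditions:
\begin{enumerate}
\item $\Eis^k(\phi)\in\cE_N^k\otimes\Zloc$.
\item $\Eis^k(\phi)$ is $p$-integral on some congruence subgroup.
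\item $D_{v,w}\big((\phi P)^\sharp\big)=0$ in $A$ for all $v,w$ and all $P\in\Sym^kL^*$.
\end{enumerate}
Then (1) implies (2), (2) implies (3), and (3) implies $2\Eis^k(\phi)\in\cE^k_N\otimes\Zloc$. The three conditions are
equivalent if $p$ is odd, or if $k\ge1$ and $4\mid N$.
\end{theorem}

\begin{proof}
That (1) implies (2) is Theorem \ref{thm:level} and the remark after it.

Let $K\subset\prod_{\ell\in S}\GL_n(\ZZ_\ell)$ be the principal congruence subgroup of level $N$. It fixes $\phi$. If $\ell^r$ exactly
divides $N$, then $\cS(V_\ell,\ZZ)^{K_\ell}$ is generated by the characteristic functions of the sets $\ell^jL_\ell$ and
$\ell^j(x+\ell^rL_\ell)$ with $x$ primitive. A product of such sets has the form $\nu d_t(t+L)$ with $t\in T[N]$ and
$\nu=\prod\ell^{j_\ell}$, and its Eisenstein class is $\nu^kE^k(t)$. So a $K$-invariant function with values in $\Zloc$ has its class
in $\cE_N^k\otimes\Zloc$, provided that $k=0$ or that it is supported in $L_p\times V_{S'}$.

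Let $k=0$. Then (2) implies (3) by Theorem \ref{thm:kernel}. If (3) holds, Lemma \ref{lemma:universal}(1) gives $K$-invariant
rational functions $\phi_\ell$ such that $\phi^\sharp-\sum(1-[\ell])\phi_\ell$ has values in $\Zloc$. The class of this function is
$2\Eis^0(\phi)$.

Let $k\ge1$ and $Z=L_p\setminus pL_p$. Neither $\Eis^k(\phi)$ nor (3) changes if we add to $\phi$ a function $(1-p^{-k}[p])\phi_1$. In this
way we can replace $\phi$ by a $K$-invariant function supported in $Z\times V_{S'}$. This is clear for functions which vanish near
$\{0\}\times V_{S'}$. It remains to treat the functions $1_{L_p}\otimes\phi_2$. As $[p]$ has finite order on the $K$-invariant functions on
$V_{S'}$, we can write $\phi_2=(1-p^k[p]^{-1})\phi_3$, and then replace $1_{L_p}\otimes\phi_2$ by $1_Z\otimes\phi_3$.

Now $\phi(0)=0$, and (2) implies (3) by Proposition \ref{prop:weight} and Theorem \ref{thm:kernel}.

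Assume (3). Let $B$ be the group of functions $K_p\backslash Z\to A$, with $(\nu\cdot b)(z)=\nu^{-k}b(z/\nu)$ for $\nu\in Q_{S'}$ and
$(\sigma b)(z)=(-1)^{n+k}b(-z)$. We view $\phi$ modulo $\Zloc$ as an element $\bar\phi\in\cS(V_{S'},B)$. Given $z\in Z$, choose $i$ such
that $z_i$ is a unit. Take $P=x_i^k$, $v_p=z$ and $w_p=e_j$ with $j\ne i$. Then
\[
D_{v,w}\big((\phi P)^\sharp\big)=z_i^k\,\big(D_{v,w}(1+\sigma)\bar\phi\big)(z),
\]
where on the right only the components in $S'$ are used. So $(1+\sigma)\bar\phi\sim0$. By Lemma \ref{lemma:universal}(1) there are
$K$-invariant rational functions $\phi_\ell$ on $Z\times V_{S'}$ such that
\[
\phi+(-1)^{n+k}[-1]\phi-\sum_{\ell\in S'}(1-\ell^{-k}[\ell])\phi_\ell
\]
has values in $\Zloc$. By \eqref{eq:scaling} the class of this function is $2\Eis^k(\phi)$.

Finally let $p=2$ and $4\mid N$. Then $-1$ acts freely on $K_p\backslash Z$, so $\bar\phi\sim(1-\sigma)\bar\phi_1$ by Lemma
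\ref{lemma:universal}(2). As $\Eis^k$ kills $\phi_1-(-1)^{n+k}[-1]\phi_1$, the last argument now gives (1).
\end{proof}

Letting $p$ vary, we obtain the result stated in the introduction.

\begin{corollary}\label{cor:main}
For $k\ge1$, a class in $\cE^k\otimes\QQ$ is integral on some congruence subgroup if and only if it lies in $\cE^k$. For $k=0$ the
group of these classes lies between $\cE^0$ and $\frac12\cE^0$.
\end{corollary}

\begin{corollary}
Let $t$ have order $d\ge3$. On every congruence subgroup $\Gamma$ fixing $t$, the number $1$ is a period of $E^k(t)$. If
$\Gamma\subset\Gamma(dM)$ with $M$ as in Theorem \ref{thm:level}, the group of periods is exactly $\ZZ$.
\end{corollary}

\begin{proof}
The periods form a cyclic group, so it suffices to show that $E^k(t)/p$ is never $p$-integral. We may take $t=e_1/d$, and we test
condition (3) on $f=p^{-1}d^kx_1^k1_{t+L}$. Choose $v_\ell=e_1/d$ and $w_\ell=e_2$ for all $\ell\in S$, except that $w_p=v_p/p$ if $k=0$
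and $p\nmid d$. Only $\nu=1$ contributes, and $D_{v,w}f^\sharp=f^\sharp(e_1/d)=1/p$, since $-t\ne t$.
\end{proof}

\subsection{Eisenstein classes of a given level}
Let $p$ be odd. By Theorem \ref{thm:main}, a class in $\cE_N^k\otimes\QQ$ which is $p$-integral on $\Gamma(N)$ has the form
\[
E=\sum_{t\in T[N]}a_tE^k(t),\qquad a_t\in\Zloc,
\]
where we take $a_0=0$ if $k=0$. It remains to decide which of these classes are $p$-integral on $\Gamma(N)$ itself. We write $B_m$ for
the Bernoulli number, and we use the same letter for $t$ and for a lift of $t$ to $V$.

\begin{theorem}\label{thm:finite}
Let $N\ge2$ and let $p$ be odd.
\begin{enumerate}
\item If $p\nmid N$, then $E$ is $p$-integral on $\Gamma(N)$ if and only if $\frac{B_m}{m}\sum_ta_td_t^k\in\Zloc$.
\item If $p\mid N$ and $p>m+1$, then $E$ is $p$-integral on $\Gamma(N)$ if and only if
\[
N^{n-1}\sum_ta_td_t^k\,Q(t)\in\Zloc\qquad\text{for all }Q\in\Sym^mL^*.
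\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop:polynomial}, the classes $\eta(t)$ with $t\ne0$ are all equal to one class $\eta_0$, which is killed by $c^m-1$
for all $c$ prime to $pN$. By the theorems of von Staudt, $\eta_0$ is thus killed by the denominator of $B_m/m$. The Bernoulli
polynomial gives integers $(B_m(x)-B_m)/m$ at integers $x$, hence $B_m(1/N)/m\equiv B_m/m$ modulo $\Zloc$. Corollary
\ref{cor:residue} now shows that the order of $\eta_0$ is exactly the $p$-part of that denominator.

We still have to show that $\eta(0)=\eta_0$ if $k\ge1$. Take non-zero points $s\in T[N]$ and $u\in T[p]$. By Theorem \ref{thm:BKL}, the
class $p^k(\Eis^k(u+s)-\Eis^k(u))$ is $p$-integral on the stabilizer of $u$ in $\Gamma(N)$. Its corestriction to $\Gamma(N)$ is the sum over
all $u\ne0$. By \eqref{eq:distribution} this sum is
\[
\Eis^k(ps)-p^k\Eis^k(s)-(1-p^k)\Eis^k(0).
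\]
Hence $(1-p^k)(\eta_0-\eta(0))=0$.

(2) Let $\ell\nmid N$ be a prime which is a primitive root modulo $p$. As $p>n+1$, the index of $\Gamma(N\ell)$ in $\Gamma(N)$ is prime to
$p$. So we may replace $N$ by $N\ell$ and assume that $N$ is not a power of $p$. Let $r=v_p(N)$.

By Proposition \ref{prop:polynomial}, $\eta(t)$ is for $t\neq0$ a polynomial function of degree $\le m$ of the vector $Nt$ modulo $p^r$. As $m!$ is
a $p$-adic unit, it is given by a polynomial with uniquely determined coefficients. The relation $\eta(ct)=c^m\eta(t)$ for a primitive root $c$
shows that this polynomial is homogeneous of degree $m$. The case $c=1+N$ shows that $p^r$ kills it. So there is a linear map
\[
H:\TSym^mL\otimes\ZZ/p^r\to H^{n-1}(\Gamma(N),\TSym^kL\otimes A)\quad\text{with}\quad\eta(t)=H\big((Nt)^{[m]}\big).
\]

We claim that $H$ is injective. Let $\lambda\in L^*$ be primitive. The $m$-th Bernoulli polynomial has $p$-integral coefficients. So on the cycle
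of Corollary \ref{cor:residue} the class $H(b^{[m]})$ takes the value $\lambda(b)^m/(mN)\in A$, if $p\nmid\lambda(b)$. Both sides are forms of
degree $m<p-1$ in $b$, so they agree identically. An element of the kernel of $H$ therefore pairs to zero modulo $p^r$ with all $\lambda^m$.
These powers span $\Sym^mL^*\otimes\Zloc$, which proves the claim.

It is now enough to show that the image of $E^k(t)$ is $H(\tau(t))$, where
\[
\tau(t):=N^nd_t^k\,t^{[m]}\bmod p^r .
\]
Note that $N^nd_t^kt^{[j]}\equiv0\bmod p^r$ for $j<m$, so $\tau(t)$ does not depend on the lift. If $p^r\mid d_t$, the assertion is the definition
of $H$. If $p\nmid d_t$, then $\tau(t)=0$, and $E^k(t)$ is $p$-integral by (1) in level $N/p^r$. In the remaining cases
$E^k(t)=\sum_{ps=t}E^k(s)$, and we use descending induction on $v_p(d_t)$. We have
\[
\sum_{ps=t}\tau(s)=N^nd_t^k\sum_{j=0}^m t^{[m-j]}\cdot p^{-n}\sum_{0\le b_i<p}b^{[j]}=\tau(t),
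\]
because $p^{-1}\sum_{b=0}^{p-1}b^i$ is $p$-integral for $0\le i<p-1$.
\end{proof}

\begin{corollary}
Let $t$ have order $d>1$ and let $p>m+1$. Then $E^k(t)$ is $p$-integral on $\Gamma(dM)$ if and only if $v_p(d)\le(n-1)v_p(M)$. Thus the level in
Theorem \ref{thm:level} is optimal at these primes.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:finite} with $N=dM$. The numbers $N^{n-1}d^kQ(t)$, for all lifts of $t$, generate the group $(M^{n-1}/d)\ZZ$.
\end{proof}

\begin{thebibliography}{BCG20}

\bibitem[And99]{Anderson}
G.~W. Anderson, \emph{A double complex for computing the sign-cohomology of the universal ordinary distribution},
Contemp. Math. \textbf{224} (1999), 1--27.

\bibitem[BCG20]{BCG}
N.~Bergeron, P.~Charollois, and L.~E. Garc\'ia, \emph{Transgressions of the Euler class and Eisenstein cohomology of
$\GL_N(\ZZ)$}, Jpn. J. Math. \textbf{15} (2020), 311--379.

\bibitem[BKL18]{BKL}
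A.~Beilinson, G.~Kings, and A.~Levin, \emph{Topological polylogarithms and $p$-adic interpolation of $L$-values of totally
real fields}, Math. Ann. \textbf{371} (2018), 1449--1495. Section numbers refer to arXiv:1410.4741.

\bibitem[BS24]{BS}
H.~Bekki and R.~Sakamoto, \emph{Harder's denominator problem for $\SL_2(\ZZ)$ and its applications}, arXiv:2403.05800.

\bibitem[CD14]{CD}
P.~Charollois and S.~Dasgupta, \emph{Integral Eisenstein cocycles on $\GL_n$, I: Sczech's cocycle and $p$-adic
$L$-functions of totally real fields}, Camb. J. Math. \textbf{2} (2014), 49--90.

\bibitem[CE13]{CE}
F.~Calegari and M.~Emerton, \emph{Hecke operators on stable cohomology}, arXiv:1311.5183.

\bibitem[GS24]{GS}
A.~Galanakis and M.~Spie\ss, \emph{Adelic Eisenstein classes and divisibility properties of Stickelberger elements},
arXiv:2402.11583.

\bibitem[Kat04]{Kato}
K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004),
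117--290.

\bibitem[KL81]{KL}
D.~S. Kubert and S.~Lang, \emph{Modular units}, Grundlehren Math. Wiss., vol. 244, Springer, 1981.

\bibitem[Kub77]{Kubert-quadratic}
D.~S. Kubert, \emph{Quadratic relations for generators of units in the modular function field}, Math. Ann. \textbf{225}
(1977), 1--20.

\bibitem[Kub79]{Kubert-universal}
D.~S. Kubert, \emph{The universal ordinary distribution}, Bull. Soc. Math. France \textbf{107} (1979), 179--202.

\bibitem[Kub81]{Kubert-root}
D.~S. Kubert, \emph{The square root of the Siegel group}, Proc. London Math. Soc. (3) \textbf{43} (1981), 193--226.

\bibitem[Nor95]{Nori}
M.~V. Nori, \emph{Some Eisenstein cohomology classes for the integral unimodular group}, Proceedings of the International
Congress of Mathematicians (Z\"urich, 1994), Birkh\"auser, 1995, 690--696.

\bibitem[RX25]{RX}
M.~Roset and P.~Xu, \emph{Eisenstein class of a torus bundle and log-rigid analytic classes for $\SL_n(\ZZ)$},
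arXiv:2512.11514.

\bibitem[Scz93]{Sczech}
R.~Sczech, \emph{Eisenstein group cocycles for $\GL_n$ and values of $L$-functions}, Invent. Math. \textbf{113} (1993),
581--616.

\bibitem[Shi71]{Shimura}
G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem[SW92]{SW}
A.~A. Suslin and M.~Wodzicki, \emph{Excision in algebraic $K$-theory}, Ann. of Math. (2) \textbf{136} (1992), 51--122.

\end{thebibliography}
\end{document}
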